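# Networks of connectivity three quarters have at most one stable fixed point in the inhomogeneous Kuramoto model

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how dense a network must be for the Kuramoto model to have at most one stable fixed point, whatever the natural frequencies. If every node of an $n$-node network has degree at least $\frac34(n-1)$, then for every frequency vector and every coupling constant there is at most one stable fixed point over the full range of phase angles. Networks of degree $\frac34n-2$ can have two. The threshold is therefore exactly $3/4$, strictly above the value $0.6929\ldots$ recently found for equal frequencies. The theorem allows weighted links, holds up to the point where phase locking is lost, and also gives uniqueness of the stable operating point of a dense lossless power network. The proof tests each of two fixed points against a perturbation built from the other. It uses no computer assistance.

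## 1 Introduction

Kuramoto (1975) introduced his model to explain how oscillators with different natural frequencies lock to a common rhythm. On a network, the same equations describe the flow of power between generators (see Dörfler and Bullo (2014)). In both settings one wants to know whether the locked state is determined by the parameters, or whether it also depends on the history of the system.

Taylor (2012) showed that high node degrees rule out competing stable states when all frequencies are equal. He presented this as a first step towards general frequencies. The equal-frequency problem has since been solved. This paper solves the problem for general frequencies.

*1.1 The model*

We study the system

$$\dot\theta_i=\omega_i+K\sum_{j=1}^nA_{ij}\sin(\theta_j-\theta_i),\qquad i=1,\dots,n,\tag{1.1}$$

with coupling constant $K>0$ and arbitrary real frequencies $\omega_i$. The matrix $A$ is symmetric with entries in $[0,1]$, so ordinary networks are included. The degree of node $i$ is $d_i=\sum_{j\ne i}A_{ij}$. The diagonal of $A$ has no effect on (1.1), and we set $A_{ii}=1$. The model is *homogeneous* if the $\omega_i$ are equal.

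*1.2 Fixed points and stability*

A *fixed point* is a solution with constant phase differences. It rotates at the mean frequency $\bar\omega$ and satisfies

$$\frac1n\sum_jA_{ij}\sin(\theta_i-\theta_j)=\Omega_i,\qquad\text{where }\ \Omega_i=\frac{\omega_i-\bar\omega}{nK}.\tag{1.2}$$

Phases are taken modulo $2\pi$, and fixed points that differ by a common rotation are identified.

A fixed point is *stable* if the Jacobian of (1.1) has no positive eigenvalue there. It is *strictly stable* if all eigenvalues are negative apart from the simple zero due to rotation. Every Lyapunov stable fixed point is stable in this sense. We prove uniqueness among stable fixed points, and our counterexamples are strictly stable.

*1.3 Multiple stable fixed points*

In the homogeneous model one asks for the least $\mu$ such that degrees of at least $\mu(n-1)$ leave only the in-phase state. Taylor (2012) obtained $\mu\le0.9395$. This was lowered to $0.7929$ by Ling, Xu and Bandeira (2019), to $0.7889$ by Lu and Steinerberger (2020), and to $3/4$ by Kassabov, Strogatz and Townsend (2021). With stable states understood as local minima of the energy, Lepsveridze and Zhang (2026) went below $3/4$. O'Keeffe (2026a, 2026b) then found the exact value $0.6929077\ldots$ by a computer-assisted proof, and named non-identical oscillators among the remaining threshold problems.

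For unequal frequencies the uniqueness question goes back to Korsak (1972), who showed that a power network can have several stable operating points (see also Arapostathis, Sastry and Varaiya (1981)). Uniqueness for all frequencies is known for special topologies. These include the complete network (Aeyels and Rogge (2004), Mirollo and Strogatz (2005), Bronski, DeVille and Park (2012)) and trees (Dekker and Taylor (2013)). On other networks the available results restrict the phases or require strong coupling, as in Jadbabaie, Motee and Barahona (2004). The closest work is Ling (2020), who proves existence and uniqueness on dense networks when the coupling is sufficiently large compared with the frequencies. To our knowledge, no degree fraction below $1$ was known to give uniqueness for all frequencies.

The difficulty is that stable fixed points can be widely spread. In the complete network, put two nodes at $\pm\beta$, with $0<\beta<\pi/2$, and the rest at $0$. For the frequencies given by (1.2), this state is stable whenever $(n-2)\cos\beta+2\cos2\beta\ge0$. So linked nodes can be almost opposite, and the usual convexity argument for phase differences below $\pi/2$ does not apply. There is also no explicit reference state with which other states can be compared.

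We show that **degrees greater than $\frac34n-1$ give at most one stable fixed point for all $\omega$ and $K$, while degree $\frac34n-2$ does not.**

*1.4 Roadmap*

Section 2 shows that every stable fixed point of a dense network has order parameter above $1/2$, whatever the frequencies. Section 3 compares two stable fixed points with the same frequencies and reduces the comparison to an inequality for pairs of nodes, which we then prove. Section 4 gives the uniqueness theorem, its dynamical consequences, and the networks that show it is sharp. Section 5 lists some open problems.

## 2 Stability

Following Taylor (2012), we measure a dense network by its missing links. Put

$$N_{ij}=\frac{1-A_{ij}}n\ge0,\qquad\alpha_i=\sum_jN_{ij}=\frac{n-1-d_i}n,\qquad\alpha=\max_i\alpha_i .$$

Throughout Sections 2 and 3 we assume $\alpha<1/4$, which is the condition $d_i>\frac34n-1$ for all $i$.

Write $\langle f\rangle=\frac1n\sum_if_i$. For complex vectors write

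$$[f,g]=\frac1{n^2}\sum_{i,j}A_{ij}\operatorname{Re}(f_i\bar g_j).$$

Products and functions of vectors are taken node by node.

Given a fixed point $\theta$, let $u_i=e^{\mathrm i\theta_i}$. Rotate the phases so that the order parameter $r=\langle u\rangle$ is real and non-negative. By (1.2), the local field at node $i$ is

$$h_i=\frac1n\sum_jA_{ij}u_j=r-\sum_jN_{ij}u_j=u_i(C_i-\mathrm i\Omega_i),\tag{2.1}$$

where $C_i=\frac1n\sum_jA_{ij}\cos(\theta_i-\theta_j)$. The Jacobian is symmetric, and stability means that for every real vector $v$

$$L_\theta(v):=\frac1{2n^2}\sum_{i,j}A_{ij}\cos(\theta_i-\theta_j)(v_i-v_j)^2=\langle Cv^2\rangle-[\mathrm iuv,\mathrm iuv]\ge0.\tag{2.2}$$

Taking $v$ to be the indicator of a node gives $C_i>0$.

**Lemma 2.1** Every stable fixed point has $r>1/2$.

*Remark.* The constant is best possible. Remove all links between two groups of $m<n/4$ nodes, place the groups at $\pm(\pi/2-\eta)$, and place the other nodes at $0$. Every link has positive cosine, so the state is stable for its own frequencies. As $\eta\downarrow0$ we have $r\to1-2m/n$. The test vectors below are related to those of Bronski, DeVille and Park (2012) and McRae (2025).

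**Proof.** Separating the complete network from the missing links gives

$$L_\theta(v)=r\langle v^2\cos\theta\rangle-|\langle uv\rangle|^2-\frac1{2n}\sum_{i,j}N_{ij}\cos(\theta_i-\theta_j)(v_i-v_j)^2 .$$

The last term, including its sign, is at most $2\alpha\langle v^2\rangle$. With $g=\frac12+r\cos\theta$, stability therefore implies

$$|\langle uv\rangle|^2<\langle gv^2\rangle\qquad\text{for all }v\ne0 .$$

Indicators of nodes show that $g>0$. Let $S=\langle\sin^2\theta/g\rangle$ and $T=\langle\cos^2\theta/g\rangle$. The choice $v=\sin\theta/g$ gives $S=0$ or $S^2<S$, so $S<1$. Likewise $T<1$.

Now divide the identity

$$\sin^2\theta+(1-4r^2)\cos^2\theta=2g\,(1-2r\cos\theta)$$

by $g$ and average. This gives $S+(1-4r^2)T=2-4r^2$. If $r\le1/2$, the left side is less than $2-4r^2$, a contradiction. □

## 3 Inhomogeneous systems

Let $\theta$ and $\phi$ be stable fixed points with the same $\Omega$. Rotate each so that its order parameter is positive, and take all phases in $(-\pi,\pi]$. Quantities belonging to $\phi$ carry a prime. At each node define

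$$\sigma=\tfrac12(\theta+\phi),\quad\delta=\tfrac12(\theta-\phi),\quad a=\cos\sigma,\quad b=\sin\sigma,\quad c=\cos\delta,\quad s=\sin\delta .$$

**Lemma 3.1** At every node,

$$|\sigma|+|\delta|<\frac{2\pi}3,\qquad|\delta|<\frac\pi3,\qquad|as|\le\frac12.\tag{3.1}$$

**Proof.** By (2.1), $|C-r\cos\theta|\le\alpha$ and $|\Omega-r\sin\theta|\le\alpha$. The same bounds hold for $\phi$. Since $C>0$ and $r>2\alpha$, we get $\cos\theta>-1/2$, and similarly $\cos\phi>-1/2$. This is the first inequality. The other two follow at once unless $\theta$ and $\phi$ have opposite signs, because $2as=\sin\theta-\sin\phi$.

Suppose that $\theta\ge\pi/2$. Then

$$\Omega\sin\theta=\operatorname{Re}h-C\cos\theta\ge r-\alpha>\alpha .$$

Hence $\Omega>\alpha$, which forces $\phi>0$. By symmetry, if $\theta$ and $\phi$ have opposite signs then both lie in $(-\pi/2,\pi/2)$. In that case

$$\tfrac12\big(|\sin\theta|+|\sin\phi|\big)\le|r\sin\theta-r'\sin\phi|\le2\alpha<\tfrac12 .$$

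Therefore $|\theta-\phi|<\pi/2$ and $|as|<1/2$. □

*3.1 Comparing the two fixed points*

By (3.1) we have $c>1/2$, $a>-1/2$, and

$$\Delta:=a+c=2\cos(\theta/2)\cos(\phi/2)>0 .$$

At each node put

$$U=s^2/\Delta,\qquad x=\max(a,0),\qquad k=1-x^2,\qquad m^\pm=1+cx^3\pm kbs .$$

Note that $b^2\le k$, $(1-k)a=x^3$ and $m^\pm>0$. For two nodes put $\epsilon_{ij}=c_ic_j+s_is_j=\cos(\delta_i-\delta_j)$, and define

$$\begin{aligned}
G_{ij}&=U_i^2\big[2+2c_ix_i^3-c_ja_j-\epsilon_{ij}(x_i^3a_j-k_ib_ib_j)\big]+2U_is_is_ja_j,\\
P_{ij}&=s_is_j|s_is_j|+U_iU_j(b_ib_j+s_is_j),\\
F_{ij}&=G_{ij}+G_{ji}-P_{ij}.
\end{aligned}$$

**Lemma 3.2** We have

$$\frac1n\sum_iU_i^2\big[(r-2\alpha_i)m_i^++(r'-2\alpha_i)m_i^-\big]+\frac1n\sum_{i,j}N_{ij}F_{ij}\le0 .$$

*Remark.* Reductions to an inequality for pairs of nodes are standard for a single homogeneous fixed point, for example in Ling, Xu and Bandeira (2019) and O'Keeffe (2026b). Here two fixed points are treated together. The test vectors are chosen so that the frequencies cancel, and so that the difference $r-r'$ needs no estimate.

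**Proof.** Let

$$t=\tan\frac\theta2=\frac{b+s}\Delta,\qquad t'=\tan\frac\phi2=\frac{b-s}\Delta .$$

We test $\theta$ and $\phi$ with the respective vectors

$$v=2s(c+st)=2s\,\frac{\cos(\phi/2)}{\cos(\theta/2)},\qquad v'=2s(c-st')=2s\,\frac{\cos(\theta/2)}{\cos(\phi/2)} .$$

Put $p=u-u'$, $Y=2s^2(1+\mathrm it)$ and $Y'=2s^2(1+\mathrm it')$. We have $\bar up=2s^2+2\mathrm isc$ and $\bar u(1+\mathrm it)=1-\mathrm it$, so $\mathrm iuv=p-Y$. In the same way $\mathrm iu'v'=p+Y'$. Also $[p,f]=\langle\operatorname{Re}((h-h')\bar f)\rangle$ for every $f$. Hence (2.2) gives

$$0\ge-L_\theta(v)-L_\phi(v')=\langle Q\rangle+[Y,Y]+[Y',Y'],\tag{3.2}$$

where

$$Q=2\operatorname{Re}\big[(h-h')\overline{(p-Y+Y')}\big]-Cv^2-C'v'^2 .$$

We first evaluate $Q$. Since $h=u(C-\mathrm i\Omega)$ and $h'=u'(C'-\mathrm i\Omega)$ with the same $\Omega$,

$$\operatorname{Re}[(h-h')\bar p]=2s^2(C+C'),\qquad s\operatorname{Re}(h+h')-c\operatorname{Im}(h-h')=b(C'-C).\tag{3.3}$$

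Next, $Y'-Y=-4\mathrm is^3/\Delta$. From $(1+\cos\theta)(1+\cos\phi)=\Delta^2$ we obtain

$$4s^2-v^2=-\frac{8s^3b(1+ac+bs)}{\Delta^2},\qquad4s^2-v'^2=\frac{8s^3b(1+ac-bs)}{\Delta^2}.$$

Using the first identity in (3.3) and then the second,

$$\begin{aligned}
\frac Q8&=\frac{s^3}{\Delta^2}\Big\{(1+ac)\,b(C'-C)-b^2s(C+C')-\Delta\operatorname{Im}(h-h')\Big\}\\
&=U^2\big[(1+ac)\operatorname{Re}(h+h')-b^2(C+C')\big]-(2Us-U^2as)\operatorname{Im}(h-h').
\end{aligned}$$

Since $C+C'>0$, replacing $b^2$ by $k$ can only decrease this expression. We make that replacement and substitute from (2.1):

$$\begin{aligned}
\operatorname{Re}(h_i+h_i')&=r+r'-2\sum_jN_{ij}a_jc_j,\\
\operatorname{Im}(h_i-h_i')&=-2\sum_jN_{ij}a_js_j,\\
C_i+C_i'&=r\cos\theta_i+r'\cos\phi_i-2\sum_jN_{ij}(a_ia_j+b_ib_j)\epsilon_{ij}.
\end{aligned}$$

The coefficients of $r$ and $r'$ are $U_i^2m_i^+$ and $U_i^2m_i^-$. Write $r=(r-2\alpha_i)+2\sum_jN_{ij}$, and do the same for $r'$. Collecting terms gives

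$$\frac{Q_i}8\ge U_i^2\big[(r-2\alpha_i)m_i^++(r'-2\alpha_i)m_i^-\big]+2\sum_jN_{ij}G_{ij}.\tag{3.4}$$

For the remaining terms of (3.2) we use $A_{ij}\ge0$:

$$\frac{[Y,Y]+[Y',Y']}8=\frac1{n^2}\sum_{i,j}A_{ij}\big[s_i^2s_j^2+U_iU_j(b_ib_j+s_is_j)\big]\ge\frac1{n^2}\sum_{i,j}A_{ij}P_{ij}.$$

Now $P_{ij}$ is a sum of three terms of the form $f_if_j$, so $\sum_{i,j}P_{ij}\ge0$. The right side is therefore at least $-\frac1n\sum_{i,j}N_{ij}P_{ij}$. Combining this with (3.2) and (3.4) proves the lemma. □

*3.2 The inequality for a pair of nodes*

The next lemma involves neither the network nor the frequencies.

**Lemma 3.3** If two nodes satisfy (3.1), then $F_{ij}\ge0$.

**Proof.** Call the nodes $1$ and $2$, and write $F=F_{12}$ and $\epsilon=\epsilon_{12}$. The symbol $\sum^*$ denotes an expression plus its image under the exchange $1\leftrightarrow2$. Note that $(s_1s_2)^2=\Delta_1\Delta_2U_1U_2$.

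**Case 1: $Z:=s_1s_2\ge0$.** Here $0\le\epsilon\le1$. Using $\Delta_1\Delta_2=c_1c_2+a_2\Delta_1+a_1\Delta_2-a_1a_2$, we can write

$$\begin{aligned}
F={}&{\sum}^*\Big\{U_1^2\big[2+x_1^3(2c_1-\epsilon a_2)+\epsilon k_1b_1b_2\big]-a_2U_1(c_2U_1-2Z+\Delta_1U_2)\Big\}\\
&-U_1U_2(\epsilon-a_1a_2+b_1b_2).
\end{aligned}$$

The term containing $x_1^3$ is non-negative, since $2c_1>1$. We claim that

$$a_2U_1(c_2U_1-2Z+\Delta_1U_2)\le x_2U_1^2+\tfrac4{27}U_2^2 .$$

If $a_2\le0$, then $c_2U_1+\Delta_1U_2\ge\Delta_2U_1+\Delta_1U_2\ge2Z$, so the left side is non-positive. If $a_2>0$, we use $a_2\le\Delta_2\le2$, $\Delta_1\le2$ and

$$\Delta_2U_1(\Delta_1U_2-2Z)\le\tfrac1{27}(\Delta_1U_2)^2 .$$

This last bound is the inequality $y^2(1-2y)\le1/27$ for $y\ge0$. The claim follows.

Now replace $\epsilon$ by $1$ in the last term of $F$. Since $1-a_1a_2+b_1b_2\ge0$, we may then apply $U_1U_2\le\frac12(U_1^2+U_2^2)$. As $|\epsilon k_1-\frac12|\le\frac12$, this gives

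$$F\ge{\sum}^*U_1^2\Big[\tfrac{73}{54}-\big(x_2-\tfrac12a_1a_2+\tfrac12|b_1b_2|\big)\Big].$$

If $a_2<0$, the inner bracket is at most $1/2$. If $a_2\ge0$, the Cauchy–Schwarz inequality bounds it by $\sqrt{5/4-a_1}\le\sqrt7/2<73/54$. Thus $F\ge0$.

**Case 2: $X:=-s_1s_2>0$.** Now $\epsilon=c_1c_2-X$. Put

$$B=-b_1b_2,\qquad W=k_1U_1^2+k_2U_2^2,\qquad M=\max\{U_1U_2,\;W-U_1U_2\}.$$

Then

$$\begin{aligned}
F={}&{\sum}^*\Big\{(1+c_1x_1^3)(2-c_2a_2)U_1^2-XU_1a_2(2-x_1^3U_1)\Big\}+X^2\\
&+XU_1U_2+B(U_1U_2-\epsilon W).
\end{aligned}\tag{3.5}$$

*Step 1: simplifying $F$.* We claim that the second line of (3.5) is at least $-|B|M$. This is immediate if $B\ge0$ or $\epsilon\ge0$.

Otherwise put $\lambda=-\epsilon>0$, so that $|\delta_1|+|\delta_2|>\pi/2$. By (3.1), $\beta_i=|\delta_i|-\pi/6$ lies in $(0,\pi/6)$, and $|b_i|\le\cos\beta_i$. Let $f=\cos(\beta_1-\beta_2)$. Then $\lambda=\sin(\beta_1+\beta_2-\pi/6)\le\frac12\le f$, and

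$$2X=f+\lambda,\qquad\lambda+\cos(\beta_1+\beta_2)=\cos(\beta_1+\beta_2-\pi/3)\le1 .$$

Hence $2|B|\le f+\cos(\beta_1+\beta_2)\le f+1-\lambda$, and so

$$2X-4\lambda|B|\ge(f-\lambda)(1-2\lambda)\ge0 .$$

The second line of (3.5) is therefore at least

$$-|B|\big[(1-\lambda)U_1U_2+\lambda(W-U_1U_2)\big]\ge-|B|M,$$

as claimed.

Put $z_i=c_ix_i$ and $\ell_i=1-z_i$. Since $0\le x_i^3U_i\le1$, $a_i\le x_i$ and $|B|\le\sqrt{k_1k_2}$, we obtain $F\ge H$, where

$$H={\sum}^*(1+x_1^2z_1)(1+\ell_2)U_1^2-2X(x_2U_1+x_1U_2)+X^2-\sqrt{k_1k_2}\,M .$$

From here on we use only the constraints

$$0\le x_i\le1,\quad\tfrac12\le c_i\le1,\quad x_i^2-z_i^2\le\tfrac14,\quad X^2\le(c_1+x_1)(c_2+x_2)U_1U_2 .$$

The third of these comes from $|a_is_i|\le1/2$.

*Step 2: the range $\frac12\le U_2/U_1\le2$.* Here $W\le\frac52U_1U_2$. Thus $M\le\frac32U_1U_2$, and so $\sqrt{k_1k_2}\,M\le k_2U_1^2+k_1U_2^2$.

Put $\xi=x_1U_1$ and $\zeta=x_2U_2$. By symmetry we may assume $\xi\ge\zeta$. Completing the square in $X$ and using $x_i^2+k_i=1$ gives

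$$H\ge\big[z_1\xi^2-2\xi\zeta+(1+\ell_1)\zeta^2+\ell_1U_2^2\big]+\ell_2\big[U_1^2+z_1\xi^2-(1+\ell_1)\zeta^2\big].$$

Since $\zeta\le\xi$ and $2z_1\ge x_1$, the second bracket is at least

$$U_1^2(1-2x_1^2+x_1^3)=U_1^2(1-x_1)(1+x_1-x_1^2)\ge0 .$$

For the first bracket there are two possibilities.

- If $z_1\ge\frac12$, use $U_2\ge\zeta$. The bracket is at least $z_1\xi^2-2\xi\zeta+(3-2z_1)\zeta^2$. This is non-negative because $z_1(3-2z_1)\ge1$.
- If $z_1<\frac12$, then $x_1^2\le\frac12$, so $U_2^2\ge U_1^2/4\ge\xi^2/2$. The bracket is at least $(1-\ell_1/2)\xi^2-2\xi\zeta+(1+\ell_1)\zeta^2$. This is non-negative because $(1-\ell_1/2)(1+\ell_1)\ge1$.

*Step 3: the remaining range.* By symmetry, and homogeneity in $(U_1,U_2,X)$, we may take $U_1=1$ and $U_2=w\le\frac12$. For the rest of the proof write

$$x=x_1,\quad c=c_1,\quad k=k_1,\quad y=x_2,\quad\ell=\ell_2,\quad\tau=\sqrt{k_2},\quad\rho=4w-1\in[-1,1].$$

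Then $\ell\ge1-y\ge\tau^2/2$ and $M=\max\{w,\;k-w+\tau^2w^2\}$. We use the following estimates:

$$\begin{gathered}
2X(y+xw)\le\frac{1+x}2(y+xw)^2+\frac{2X^2}{1+x},\\
\frac{c+x}{1+x}\le\frac{1+c}2,\qquad c_2+y\le2-\ell,\\
(y+xw)^2\le(1+xw)^2-\tau^2(1+xw),\qquad1+y^2z_2\ge2-\ell-\tau^2 .
\end{gathered}$$

Together they give

$$H\ge H_0+\ell\Big[1-2w^2+\tfrac12(1-x)(1+c)w\Big]+\tau^2\Big[\tfrac12(1+x)(1+xw)-2w^2\Big]-\sqrt k\,\tau M,$$

where

$$H_0=1+cx^3+2(2-cx)w^2-\tfrac12(1+x)(1+xw)^2-(1-x)(1+c)w .$$

Since $\ell\ge\tau^2/2$ and $1+c\ge3/2$, it follows that

$$H\ge H_0+\kappa\tau^2-\sqrt k\,\tau M,\qquad\text{where }\ \kappa=1+\tfrac12x+\tfrac38w-3w^2 .$$

It is therefore enough to prove

$$\sqrt k\,\tau M-\kappa\tau^2\;\le\;\frac{1-x}{16}\big(\max\{1,3k\}+3\rho^2\big)\;\le\;H_0.\tag{3.6}$$

*Step 4: the first inequality in (3.6).* Suppose first that $M=w$. Since $4\kappa\ge\frac74(1+x)$, maximising over $\tau$ bounds the left side by

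$$\frac{kw^2}{4\kappa}\le\frac47(1-x)w^2=\frac{1-x}{16}\cdot\frac47(1+\rho)^2\le\frac{1-x}{16}(1+3\rho^2).$$

Otherwise $M\le k(1-w)+\tau^2w^2$, and we use $\sqrt k\,\tau^3w^2\le\tau^2w^2$. Put

$$D=4+\tfrac32w-16w^2=\tfrac18(27-13\rho-8\rho^2)\in[\tfrac34,5].$$

Then $4(\kappa-w^2)=D+2x\ge D(1+\frac25x)$. Maximising over $\tau$ bounds the left side of (3.6) by

$$(1-x)k\cdot\frac{(1+x)k}{1+\frac25x}\cdot\frac{(1-w)^2}D .$$

The middle factor is at most $\frac{12}{11}$, since $(1+x)k\le1+x-x^2$ and $x^2-\frac{31}{55}x+\frac1{11}>0$.

The last factor is at most $\frac{11}{64}(1+\rho^2)$. After clearing denominators, this says

$$9+49\rho+177\rho^2-143\rho^3-88\rho^4\ge0\qquad\text{on }[-1,1].$$

For $\rho\ge0$ the polynomial is at least $9+49\rho-54\rho^2\ge4$. For $\rho\le0$ it is at least $9+49\rho+177\rho^2>0$.

The product is thus at most $\frac{1-x}{16}\cdot3k(1+\rho^2)$, which suffices because $k\le1$.

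*Step 5: the second inequality in (3.6).* Since $H_0$ is affine in $c$, we need only check $c=1$ and $c=\frac12$.

For $c=1$,

$$16H_0=4-6x-\tfrac92x^2+\tfrac{31}2x^3-x^2(5+x)\rho+\big[4-2x-\tfrac12(x^2+x^3)\big]\rho^2 .$$

The coefficient of $\rho^2$ is at least $1+3(1-x)$, and $\rho^2-x^2(5+x)\rho\ge-9x^4$. Hence

$$16H_0\ge(1-x)\big(4-2x-\tfrac{13}2x^2+9x^3+3\rho^2\big)\ge(1-x)\big(4-\tfrac{17}4x+\tfrac52x^2+3\rho^2\big).$$

The second step uses $x(x-\frac12)^2\ge0$. The quadratic $4-\frac{17}4x+\frac52x^2$ exceeds both $1$ and $3k=3-3x^2$, as the two differences have negative discriminant.

For $c=\frac12$,

$$H_0-\tfrac3{16}(1-x)\rho^2=\tfrac5{16}(1-x)+\tfrac12x^3-x(1+x)w+\big[1+2x-\tfrac12(x^2+x^3)\big]w^2 .$$

The coefficient of $w^2$ is at least $1+x$, and $w^2-xw\ge-x^2/4$. So the right side is at least

$$\frac{1-x}{16}(5-4x^2)=\frac{1-x}{16}(1+4k).$$

This proves (3.6), and with it the lemma. □

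## 4 Stability results

*4.1 Dense networks*

**Theorem 4.1** Let $A$ be symmetric with entries in $[0,1]$, and suppose every node degree exceeds $\frac34n-1$. This holds in particular if all degrees are at least $\frac34(n-1)$. Then for every $\omega\in\mathbb R^n$ and every $K>0$, the system (1.1) has at most one stable fixed point.

**Proof.** Let $\theta$ and $\phi$ be stable fixed points, normalised as in Section 3. By Lemmas 3.1 and 3.3, every $F_{ij}$ is non-negative. By Lemma 2.1, $r$ and $r'$ exceed $1/2>2\alpha_i$. Since $m_i^\pm>0$, Lemma 3.2 forces $U_i=0$ at every node. Hence $s_i=0$, and so $\theta_i=\phi_i$, for all $i$. □

For equal frequencies this is the theorem of Kassabov, Strogatz and Townsend (2021). For general frequencies it shows that a dense network has no choice of locked state, and cannot jump from one locked state to another as parameters vary.

**Corollary 4.1** Let $A$ be as in Theorem 4.1.

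(a) Fix $\omega$ and $K$, and regard the phases as real numbers. For almost every initial condition, either some phase difference is unbounded as $t\to\infty$, or the phase differences converge modulo $2\pi$ to those of the unique stable fixed point.

(b) The parameters $(\omega,K)$ that admit a stable fixed point form a closed subset of $\mathbb R^n\times(0,\infty)$. On this set the stable fixed point depends continuously on the parameters.

**Proof.** (a) In the frame rotating at $\bar\omega$, the system (1.1) is the gradient flow of a real analytic function on $\mathbb R^n$, and it preserves the mean phase. Bounded phase differences therefore give a bounded trajectory. Every bounded trajectory of an analytic gradient flow converges to a critical point (Łojasiewicz (1984)).

At an unstable critical point, the derivative of the time-one map has an eigenvalue greater than $1$. By the centre-stable manifold theorem (Shub (1987), Theorem III.7), such a point has a neighbourhood in which all orbits that remain there lie on a submanifold of positive codimension. Countably many of these neighbourhoods cover the unstable critical points, and the time-one map is a diffeomorphism. So the initial conditions converging to unstable critical points form a set of measure zero. Theorem 4.1 identifies the limit for all other bounded trajectories.

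(b) Conditions (1.2) and (2.2) are closed, and the torus of phase differences is compact. So the parameter set is closed. By Theorem 4.1 the stable fixed point is a single-valued map with closed graph into this torus, and hence is continuous. □

**Corollary 4.2** Let $A$ be as in Theorem 4.1, and consider the swing equations

$$I_i\ddot\theta_i+\gamma_i\dot\theta_i=q_i+K\sum_jA_{ij}\sin(\theta_j-\theta_i),\qquad I_i,\gamma_i>0 .$$

For every vector $q$ of power injections there is at most one Lyapunov stable synchronous operating point.

**Proof.** A synchronous solution satisfies (1.2) with $\omega_i=q_i-\gamma_i\sum_jq_j/\sum_j\gamma_j$. Let $J$ be the Jacobian of (1.1) at this point. If $J$ has a positive eigenvalue, the least eigenvalue of the symmetric matrix $\nu^2\operatorname{diag}(I_i)+\nu\operatorname{diag}(\gamma_i)-J$ changes sign at some $\nu>0$. This gives a growing mode of the linearised swing equations. A Lyapunov stable operating point is therefore a stable fixed point of (1.1), and Theorem 4.1 applies. □

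*4.2 Networks just below the threshold*

At degree exactly $\frac34n-1$, the four-cluster network of Kassabov, Strogatz and Townsend (2021) has a second fixed point satisfying (2.2), though not a strictly stable one. Lowering each degree by one more allows two strictly stable fixed points. The construction borrows from O'Keeffe (2026a) the device of splitting the clusters and thinning the widest links (see also Canale (2022)).

**Theorem 4.2** For every $n=8m$ there is an unweighted network with all degrees equal to $\frac34n-2$, and frequencies with $|\omega_i|\le1$, for which (1.1) with $K=1$ has two strictly stable fixed points.

**Proof.** Take eight groups $V_l^\pm$ of $m$ nodes each, with $l$ modulo $4$, and put $V_l=V_l^+\cup V_l^-$. Link all pairs of nodes within each $V_l$, and all pairs between $V_l$ and $V_{l+1}$. For each $l$, remove a perfect matching between $V_l^-$ and $V_{l+1}^+$. The network is connected and every degree is $6m-2$.

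Place $V_l^\pm$ at the phase $l\pi/2\pm\eta$, where $\eta>0$ is small. Summing over neighbours shows that this is a fixed point for the frequencies $\pm\omega_*$ on $V_l^\pm$, where

$$\omega_*=m\sin2\eta-\cos2\eta\in(-1,0).$$

Links within a cluster have cosine $1$ or $\cos2\eta$. Between $V_l$ and $V_{l+1}$ there are $m^2$ links with cosine $\sin2\eta$ and $m^2-m$ links with cosine $-\sin2\eta$. The others have cosine zero.

Write a vector of mean zero as $v=y+e$, where $y$ takes a constant value $y_l$ on $V_l$ and $e$ has mean zero on each $V_l$. For small $\eta$, and a constant $\Gamma$ depending only on $m$,

$$n^2L_\theta(v)\ge m\|e\|^2+m\sin2\eta\sum_l(y_l-y_{l+1})^2-\Gamma\eta\,\|e\|\big(\|e\|+\|y\|\big).$$

For sufficiently small $\eta$ this is positive whenever $v\ne0$. So the fixed point is strictly stable.

For the second fixed point, place every $V_l^\pm$ at the phase $\pm\psi$. Each node has $3m-1$ neighbours of the opposite sign, so (1.2) becomes

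$$(3m-1)\sin2\psi=\omega_* .$$

This has a solution with $|2\psi|<\pi/2$. All links then have positive cosine, so this fixed point is also strictly stable. It is distinct from the first. □

Theorems 4.1 and 4.2 together give the exact threshold.

**Corollary 4.3** The least $\mu$ such that every network with degrees at least $\mu(n-1)$ has at most one stable fixed point, for all frequencies and all coupling constants, is $\mu=3/4$. The value is the same for strictly stable fixed points.

For $m\ge3$ the networks of Theorem 4.2 lie above the homogeneous threshold of O'Keeffe (2026b). With equal frequencies they therefore synchronize from almost every initial condition. Yet a detuning that is only $O(1/n)$ times the total coupling at a node gives them a second attractor.

## 5 Conclusion

Three quarters of the possible links at each node are enough to make the stable fixed point of the Kuramoto model unique for all natural frequencies, and no smaller fraction is enough. Above this threshold every stable fixed point has order parameter greater than $1/2$, and almost every solution that stays locked converges to the same state. Between $0.6929\ldots$ and $3/4$, uniqueness for equal frequencies does not carry over to unequal ones.

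Our results concern locked states. They do not decide for which frequencies a stable fixed point exists, nor whether it coexists with attractors on which some oscillators drift. It would be interesting to know which of these further attractors a dense network can have. The identities (3.2) and (3.3) hold on every network, and they may also help with random networks. For which $p=p(n)$ does a random network with link probability $p$ have at most one stable fixed point, simultaneously for all frequencies?
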